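\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\Z{\mathbb Z}
\def\C{\mathcal C}
\def\R{\mathcal R}
\def\one{\mathbf 1}
\def\eps{\varepsilon}

\title{Detection Boundaries for Structured Signals\\ in Ferromagnetic Ising Models at All Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study minimax detection of an external field supported on an unknown member of a class of sets, from one sample of a ferromagnetic Ising model. We prove general upper and lower bounds, with matching constants, in terms of the Kullback--Leibler divergences of the individual alternatives. On the lattice they apply in every dimension and at every temperature, including two cases left open by earlier work: the critical point, and low temperature with free boundary. In the critical planar model the boundary for squares of area $s$ among $n$ sites is $(16\log(n/s)/(Bs))^{15/16}$, where $B$ is the amplitude of the critical isotherm. For mean-field models we obtain sharp constants off criticality on random regular graphs of any diverging degree, and the critical rate on regular expanders of any degree.
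\end{abstract}

\section{Introduction}

Suppose we observe one sample $X\in\{\pm1\}^n$ from the Ising model
\begin{equation}\label{model}
\P_\mu(X=x)\propto\exp\Big(\frac\beta2x^\top Qx+\mu^\top x\Big).
\end{equation}
Here $\beta\ge0$, and $Q$ is symmetric with nonnegative entries and zero diagonal. Both are known. Given a class $\C_n$ of sets of $s$ sites and a strength $A=A_n>0$, we test
\[
H_0:\mu=0\quad\text{against}\quad H_1:\mu\in\Xi:=\Big\{\mu\ge0:\ \mathrm{supp}(\mu)\in\C_n,\ \min_{i\in\mathrm{supp}(\mu)}\mu_i\ge A\Big\}.
\]
The minimax risk is
\[
\R_n=\inf_{\phi}\Big\{\P_0(\phi=1)+\sup_{\mu\in\Xi}\P_\mu(\phi=0)\Big\},
\]
the infimum being over all tests. It is nonincreasing in $A$. Asymptotically powerful tests exist when $\R_n\to0$, and all tests are asymptotically powerless when $\R_n\to1$.

For independent observations, problems of this kind were studied by Addario-Berry et al.\ (2010), Arias-Castro et al.\ (2011) and Butucea and Ingster (2013). Mukherjee et al.\ (2018) treated unstructured sparse fields in Ising models. The present problem is that of Deb, Mukherjee, Mukherjee and Yuan (2024), cited below as DMMY. They proved general bounds up to constants and found the rate $\tanh A\asymp\sqrt{\log n/s}$ on lattices at high temperature and in mean-field models. They also found the faster rate $n^{1/4}/s$ for large $s$ at the mean-field critical point. On random graphs of degree $n^\theta$, their lower bounds for $s\gg\log n$ need $\theta>1/2$ if $\beta\le1$ and $\theta>2/3$ if $\beta>1$.

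The closest later work is Bhattacharya, Mukherjee and Ray (2021), cited as BMR. They obtained sharp constants on complete graphs and on random graphs with degree of order $n$. They did the same on the $d$-dimensional lattice for $s\gg(\log n)^d$, at high temperature and in the low temperature plus phase. Both papers leave open the low temperature lattice with free boundary. BMR record that at the lattice critical point even the rate is unknown. (We refer throughout to the arXiv versions of these two papers.)

Our results are as follows.
\begin{itemize}
\item\textbf{General bounds.} For any ferromagnet, a scan test succeeds once the divergence of each alternative from the null exceeds the entropy of the class (Theorem~\ref{upper}). This is optimal, constant included, provided few candidate sets are strongly correlated with any given one (Theorem~\ref{lower}).
\item\textbf{Mean-field models.} For $\beta\ne1$ we get the sharp constant with no polynomial lower bound on the degree (Theorem~\ref{mf}). For $\beta=1$ we get the rate on regular expanders of every degree. It changes at degree $\sqrt n$ (Theorem~\ref{mfc}).
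\item\textbf{Lattices.} With free boundary, we give an explicit sharp boundary at every noncritical temperature and at the planar critical point (Theorem~\ref{lat}). At the critical point in dimension $d\ge3$ we give a sharp criterion in terms of divergences, and compute the resulting rate (Theorem~\ref{crit}).
\end{itemize}

\subsection{Future scope}
At the critical point in $d=3,4$, our bounds on the threshold value of $A$ are expressed through the two-point function and differ by a factor $(\log(n/s))^{1/(d-2)}$. We have not proved that the transition, which is sharp in the divergence, is also sharp in $A$ there. For $d\ge5$ it is sharp in $A$, but we have no closed form for the constant. Sparse Erd\H{o}s--R\'enyi graphs at $\beta=1$ and adaptation to unknown $\beta$ are not treated.

\subsection{Organization}
Section~2 states the general bounds and Section~3 the examples. They are proved in Sections~4 and~5. Section~6 proves the auxiliary lemmas.

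\subsection{Notation}
Write $a=\tanh A$, $M_S=\sum_{i\in S}X_i$ and $Y_i=\sum_jQ_{ij}X_j$. The subscript ``$h,S$'' refers to $\mu=h\one_S$. Put
\[
\psi_S(h)=\log\E_0e^{hM_S},\qquad L_S=e^{AM_S-\psi_S(A)},\qquad D_S=D_S(A)=\E_{A,S}\log L_S .
\]
Thus $D_S$ is the Kullback--Leibler divergence of $\P_{A,S}$ from $\P_0$, and
\begin{equation}\label{Dint}
D_S(A)=\int_0^Ah\,\psi_S''(h)\,dh=\int_0^A\big(\psi_S'(A)-\psi_S'(h)\big)\,dh .
\end{equation}
For one free spin it equals $I_0(A)=\int_0^Ah\sech^2h\,dh=\sum_{k\ge1}\frac{a^{2k}}{2k(2k-1)}$. Hence $a^2/2\le I_0(A)\le\min(a^2,A^2/2)$.

A model has \emph{background field} $\nu\ge0$ if $\mu$ is replaced by $\nu+\mu$ in \eqref{model}, under both hypotheses. There is none unless stated. For matrices, $\|\cdot\|$ is the spectral norm and $\le$ is entrywise. Positive constants $c,C$ may change from line to line and do not depend on $n,s,A$. We write $f\asymp g$ for $cg\le f\le Cg$.

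\section{General results}

Both theorems allow a background field, and neither assumes a bound on $\beta Q$.

\subsection{Upper bounds}

\begin{theorem}\label{upper}
Let $\mathcal N_n$ be a family of sets such that every $S\in\C_n$ contains some $T\in\mathcal N_n$. Let $\eps\in(0,1)$ and $u>0$. The test that rejects when $\log L_T>(1-\eps)D_T-u$ for some $T\in\mathcal N_n$ has risk at most
\[
e^u\sum_{T\in\mathcal N_n}e^{-(1-\eps)D_T}+\frac1{2\eps u}.
\]
In particular, $\R_n\to0$ if the sum tends to $0$ for some fixed $\eps$.
\end{theorem}

\subsection{Lower bounds}

Fix $\C_n'\subset\C_n$ and $\eta>0$. Call $S,S'\in\C_n'$ \emph{close} if they intersect or if $a^2\Cov_0(M_S,M_{S'})>\eta$. Let $\Delta_\eta$ be the largest number of sets close to a single one. Consider the condition
\begin{equation}\label{cond}
\Delta_\eta^{-1}\sum_{S\in\C_n'}e^{-(1+\eps)D_S}\to\infty\qquad\text{for some }\eps>0\text{ and every }\eta>0 .
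\end{equation}

\begin{theorem}\label{lower}
\begin{enumerate}
\item[(I)] If \eqref{cond} holds, then $\R_n\to1$.
\item[(II)] Let $\P^*$ be obtained from $\P$ by adding a nonnegative background field, and suppose \eqref{cond} holds for $\P^*$. Suppose also that $\P_0(E)\ge\rho\,\P_0^*(E)-o(1)$, uniformly over events $E$ determined by the spins in $\bigcup_{S\in\C_n'}S$. Then $\liminf\R_n\ge\rho$ for $\P$.
\end{enumerate}
\end{theorem}

For instance, if all $D_S$ equal $D$ and $\Delta_\eta=|\C_n|^{o(1)}$, the boundary is $D=\log|\C_n|$. By Lemma~\ref{basic} and \eqref{fe} below, the two theorems contain the ferromagnetic case of Theorem~1 of DMMY and part (I) of their Theorem~3. Part (II) above needs no estimates for a conditioned measure.

The use of the GHS inequality in a second moment bound is due to DMMY. Truncating the second moment is standard, and is also done by BMR. Our additional observation is that GHS makes $\log L_S$ concentrate at its mean in every ferromagnet. No moderate deviation estimate is therefore needed, even at a critical point.

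\section{Specific examples}

\subsection{Mean-field interactions}

Let $H=Q-n^{-1}\one\one^\top$ and $\lambda_n=\|H\|$, and let $t$ be the largest root of $t=\tanh(\beta t)$. In this subsection $\C_n'\subset\C_n$ is a family of disjoint sets with $|\C_n'|\to\infty$.

\begin{theorem}\label{mf}
Fix $\beta>0$ with $\beta\ne1$. Suppose $\lambda_n\to0$ and $\max_i|(Q\one)_i-1|\to0$.
\begin{enumerate}
\item[(a)] If $s\gg\log|\C_n|$ and $\liminf(1-t^2)sI_0(A)/\log|\C_n|>1$, then $\R_n\to0$.
\item[(b)] If $\limsup(1-t^2)sI_0(A)/\log|\C_n'|<1$, then $\R_n\to1$ for $\beta<1$, and $\liminf\R_n\ge\frac12$ for $\beta>1$.
\end{enumerate}
\end{theorem}

Take $Q$ to be an adjacency matrix divided by the average degree. The hypotheses then hold in probability for random regular graphs of any diverging degree (Cook et al., 2018; Tikhomirov and Youssef, 2019). They also hold for Erd\H{o}s--R\'enyi graphs with $np\gg\log n$ (Feige and Ofek, 2005). So the boundary $A=\cosh(\beta t)\sqrt{2\log|\C_n|/s}$, which BMR found for dense graphs, holds on all these graphs when $s\gg\log|\C_n|=(1+o(1))\log|\C_n'|$.

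\begin{theorem}\label{mfc}
Let $d_nQ$ be the adjacency matrix of a $d_n$-regular graph with $\limsup\lambda_n<1$, and let $\beta=1$. Suppose $s\le n^{1-\upsilon}$ for some $\upsilon>0$, and $\log|\C_n|\asymp\log|\C_n'|\asymp\log n$. Put $\kappa=\min(d_n,\sqrt n)$. There are $c,C>0$ such that:
\begin{enumerate}
\item[(a)] if $a\ge C\sqrt{\log n/s}$, or if $as\gg\sqrt{n/\kappa}$, then $\R_n\to0$;
\item[(b)] if $a\le c\sqrt{\log n/s}$ and $as\ll\sqrt{n/\kappa}$, then $\R_n\to1$.
\end{enumerate}
\end{theorem}

Thus the rate $n^{1/4}/s$ of DMMY persists down to $d_n\asymp\sqrt n$. For smaller degrees it is replaced by $\sqrt{n/d_n}/s$.

\subsection{Short range interactions}

Let $\Lambda_n\subset\Z^d$ be a cube with $n$ sites, and let $Q$ be its nearest neighbour adjacency matrix, so the boundary is free. Let $\C_n$ consist of all cubes of side $\ell$ in $\Lambda_n$, with $s=\ell^d$. Our only standing assumption on $s$ is
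\[
N:=n/s\to\infty .
\]
Write $\beta_c$ for the critical inverse temperature and $m(h)$ for the infinite volume magnetization in a uniform field $h>0$. Define
\[
I_\beta(A)=\int_0^A\big(m(A)-m(h)\big)\,dh .
\]

\begin{theorem}\label{lat}
Fix $d\ge1$ and $\beta\ge0$. Suppose that $\beta\ne\beta_c$, or $d=2$, or $s=O(\log N)$.
\begin{enumerate}
\item[(a)] If $\liminf sI_\beta(A)/\log N>1$, then $\R_n\to0$.
\item[(b)] If $\limsup sI_\beta(A)/\log N<1$, then $\R_n\to1$ for $\beta\le\beta_c$, and $\liminf\R_n\ge\frac12$ for $\beta>\beta_c$.
\end{enumerate}
\end{theorem}

At every temperature, the smallest detectable size is therefore $(1+o(1))\log n/I_\beta(\infty)$. For $s\gg\log N$, the boundary is asymptotic to\footnote{BMR print the constant in their noncritical cases as $\sqrt{2\chi}$. With $\chi$ the limiting variance per site it should read $\sqrt{2/\chi}$, in agreement with their Curie--Weiss result.}
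\[
A^*=\sqrt{\frac{2\log N}{\chi s}}\quad(\beta\ne\beta_c),\qquad\qquad A^*=\Big(\frac{16\log N}{Bs}\Big)^{15/16}\quad(d=2,\ \beta=\beta_c).
\]
Here $\chi$ is the sum over $x\in\Z^d$ of $\Cov(X_0,X_x)$ in the infinite volume plus state at zero field. The constant $B=\lim_{h\downarrow0}m(h)/h^{1/15}\in(0,\infty)$ exists by Camia et al.\ (2020, Theorem~4), and it gives $I_{\beta_c}(A)=(1+o(1))\frac B{16}A^{16/15}$ as $A\downarrow0$.

For the remaining case, let $G(x)$ be the infinite volume critical two-point function, and put
\[
\chi_r=\sum_{\|x\|_\infty\le r}G(x),\qquad W_n(\lambda,A)=\frac1s\sum_{S\in\C_n}e^{-\lambda D_S(A)} .
\]
The sum allows for cubes near the boundary of $\Lambda_n$, whose divergences may be smaller.

\begin{theorem}\label{crit}
Let $d\ge3$ and $\beta=\beta_c$, and fix $\eps\in(0,1)$.
\begin{enumerate}
\item[(a)] If $W_n(1-\eps,A)\to0$, then $\R_n\to0$. If $W_n(1+\eps,A)\to\infty$, then $\R_n\to1$.
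\item[(b)] There is $C=C(d)$ such that $\R_n\to0$ if $a^2s\chi_\ell\ge C(\log N)^{d/(d-2)}$. If $a^2s\chi_\ell\le(1-\eps)\log N$, then $\R_n\to1$.
\item[(c)] Let $d\ge5$ and $s\gg\log N$, and let $A^*$ solve $W_n(1,A^*)=1$. Then $\R_n\to0$ if $A\ge(1+\eps)A^*$, and $\R_n\to1$ if $A\le(1-\eps)A^*$. Moreover
\[
A^*\asymp\max\Big\{\Big(\frac{\log N}s\Big)^{3/4},\ \Big(\frac{\log N}{s^{1+2/d}}\Big)^{1/2}\Big\}.
\]
\end{enumerate}
\end{theorem}

For $d\ge5$ the rate thus has a second transition, at $s\asymp(\log n)^{d/(d-4)}$. For $d=4$ one has $c\ell^2/\log(2\ell)\le\chi_\ell\le C\ell^2$ (Duminil-Copin and Panis, 2024), so the boundary is $s^{-3/4}$ up to powers of $\log n$. For $d=3$ one has $\chi_\ell\ge c\ell$ (Simon, 1980), so $a\ge Cs^{-2/3}(\log N)^{3/2}$ is detectable. Criticality therefore lowers the boundary by a power of $s$ in every dimension $d\ge2$. DMMY and BMR both expected an improvement at $\beta_c$.

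\section{Proofs of the general results}

\subsection{Some supporting lemmas}

We use the following classical facts for nonnegative couplings and fields; see Friedli and Velenik (2017) for the first two.
\begin{itemize}
\item \emph{FKG.} Covariances of spins are nonnegative, and expectations of increasing functions increase with the fields.
\item \emph{Griffiths.} $\E X_i$ and $\E X_iX_j$ are nonnegative and increase with the couplings and the fields.
\item \emph{GHS} (Griffiths et al., 1970). Third cumulants of spins are nonpositive, so covariances of spins decrease with the fields.
\item \emph{Lee--Yang} (Newman, 1975). With no background field, $\E_0e^{hM_S}=\prod_j(1+h^2/\alpha_j^2)$ for real $\alpha_j$.
\end{itemize}
In the last fact, the variance of $M_S$ is $\sigma^2=2\sum\alpha_j^{-2}$ and its fourth cumulant is $\kappa_4=-12\sum\alpha_j^{-4}$. Since $\psi_S'(h)=\sum2h/(\alpha_j^2+h^2)$, for $h\ge0$ we get
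\begin{equation}\label{LY}
\psi_S'(h)\ge\frac{h\sigma^2}{1+h^2\sigma^2/2},\qquad\psi_S'(h)\ge h\sigma^2-\frac{h^3|\kappa_4|}6 .
\end{equation}

\begin{lemma}\label{basic}
With any background field, the following hold.
\begin{enumerate}
\item[(a)] $\frac12A^2\psi_S''(A)\le D_S\le I_0(A)\Var_0(M_S)$.
\item[(b)] If $S\cap S'=\emptyset$, then $\log\E_0[L_SL_{S'}]\le a^2\Cov_0(M_S,M_{S'})$.
\item[(c)] If $T\subset S$, then $D_S-D_T\le2a^2\Cov_0(M_{S\setminus T},M_S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
\Cov_\mu(X_i,X_j)=\tfrac12\Var_\mu(X_i)\big[\E_\mu(X_j\mid X_i=1)-\E_\mu(X_j\mid X_i=-1)\big],
\]
and the bracket does not depend on $\mu_i$. Also $\Var_\mu(X_i)=\sech^2(b+\mu_i)$, where $b\ge0$ does not depend on $\mu_i$, and $\cosh(b+\mu_i)\ge\cosh b\cosh\mu_i$. Remove the fields at $i$ and $j$ in this way, and the other fields by GHS. This gives
\begin{equation}\label{sech}
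\Cov_\mu(X_i,X_j)\le\Cov_0(X_i,X_j)\prod_{k\in\{i,j\}}\sech^2\mu_k .
\end{equation}
Part (a) follows from \eqref{Dint}, \eqref{sech} and the fact that $\psi_S''$ is nonincreasing. For (b), apply \eqref{sech} to
\[
\log\E_0[L_SL_{S'}]=\int_0^A\!\!\int_0^A\Cov_{h\one_S+h'\one_{S'}}(M_S,M_{S'})\,dh\,dh' .
\]
For (c), GHS gives $\Var_{h,S}(M_T)\le\psi_T''(h)$, so $\psi_S''(h)-\psi_T''(h)\le2\Cov_{h,S}(M_{S\setminus T},M_S)$. Now use \eqref{Dint} and \eqref{sech}.
\end{proof}

Under $\P_{A,S}$, the variable $\log L_S$ has mean $D_S$ and variance $A^2\psi_S''(A)\le2D_S$. By Chebyshev's inequality,
\begin{equation}\label{conc}
\P_{A,S}\big(|\log L_S-D_S|\ge\eps D_S+u\big)\le\frac{2D_S}{(\eps D_S+u)^2}\le\frac1{2\eps u}.
\end{equation}
If the row sums of $\beta Q$ are bounded and there is no background field, then $\Var_{a,S}(X_i)\ge c$. Since $a\le A$, it follows that
\begin{equation}\label{fe}
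\psi_S''(a)\ge c|S|,\qquad D_S(A)\ge D_S(a)\ge ca^2|S| .
\end{equation}

\begin{lemma}\label{count}
Suppose the sets in $\C_n'$ are disjoint and $\Cov_0(X)\le R+\gamma\one\one^\top$, with $a^2s^2\gamma\le\eta/2$. Then $\Delta_\eta\le1+(2\|R\|a^2s/\eta)^2$.
\end{lemma}

\begin{proof}
If $S'\ne S$ is close to $S$, then $\one_{S'}^\top R\one_S>\eta/(2a^2)$. By Cauchy--Schwarz and disjointness, $\sum_{S'}(\one_{S'}^\top R\one_S)^2\le s\|R\one_S\|_2^2\le\|R\|^2s^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{upper}}

Since $\E_0L_T=1$, Markov's inequality and a union bound control the type I error by the first term. If $\mu\in\Xi$, then $\mu\ge A\one_T$ for some $T\in\mathcal N_n$. The event $\{\log L_T\le(1-\eps)D_T-u\}$ is decreasing. Its probability under $\P_\mu$ is thus at most its probability under $\P_{A,T}$, which \eqref{conc} bounds. \qed

\subsection{Proof of Theorem~\ref{lower}}

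(I) Let $W$ be the sum in \eqref{cond}, and put $\pi_S=e^{-(1+\eps)D_S}/W$ and $\bar L=\sum\pi_SL_S$. Comparison with the Bayes risk gives $\R_n\ge\E_0\min(1,\bar L)$. Define
\[
\tilde L_S=L_S\,\one\{\log L_S\le(1+\eps)D_S+u\},\qquad\tilde L=\sum\pi_S\tilde L_S\le\bar L .
\]
By \eqref{conc}, $\E_0\tilde L\ge1-1/(2\eps u)$. Also $\E_0\tilde L_S^2\le e^{(1+\eps)D_S+u}$, so $\sum\pi_S^2\,\E_0\tilde L_S^2\le e^u/W$.

Expand $\E_0\tilde L^2$. For pairs that are not close, use Lemma~\ref{basic}(b). For close pairs, use $2\pi_S\tilde L_S\pi_{S'}\tilde L_{S'}\le\pi_S^2\tilde L_S^2+\pi_{S'}^2\tilde L_{S'}^2$. We obtain
\[
\E_0(\tilde L-1)^2\le e^\eta-1+\frac{\Delta_\eta e^u}W+\frac1{\eps u}.
\]
Let $n\to\infty$, then $u\to\infty$ and $\eta\to0$. This shows $\E_0\min(1,\bar L)\to1$.

(II) Use the weights $\pi$ built from $\P^*$ for both models. By FKG, $\E_0e^{AM_S}\le\E_0^*e^{AM_S}$. Hence $L_S\ge L_S^*$ pointwise, and
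\[
\R_n\ge\E_0\min(1,\bar L^*)\ge\rho\,\E_0^*\min(1,\bar L^*)-o(1).
\]
The right side tends to $\rho$ by the proof of (I). \qed

\section{Proofs of Theorems~\ref{mf}--\ref{crit}}

\subsection{Some auxiliary lemmas}

The lemmas stated here are proved in Section~6. The first inequality below is the classical mean-field bound; compare Thompson (1971).

\begin{lemma}\label{loc}
For $\mu\ge0$, put $y_i=\E_\mu Y_i$. Then
\[
\E_\mu X_i\le\tanh(\mu_i+\beta y_i),\qquad\E_\mu(Y_i-\tanh Y_i)\le y_i\Var_\mu(Y_i)+y_i^3/3 .
\]
\end{lemma}

Under the hypotheses of Theorem~\ref{mf}, the first inequality shows that
\begin{equation}\label{xt}
\max_i\E_\mu X_i\le t+o(1)\qquad\text{whenever }\|\mu\|_\infty\to0 .
\end{equation}
Indeed, any limit point $x$ of the left side satisfies $x\le\tanh\beta x$.

\begin{lemma}\label{phase}
In the setting of Theorem~\ref{mf}, let $\P^*$ have background field $h_n\one$, where $h_n=0$ if $\beta<1$ and $h_n=n^{-3/4}$ if $\beta>1$. Then $\|\Cov_0^*(X)\|\le C$, and $\Var_0^*(M_S)\le(1-t^2+o(1))s$ uniformly over sets of size $s=o(n)$. If $\beta>1$, then $\P_0(E)\ge\frac12\P_0^*(E)-o(1)$ uniformly in $E$.
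\end{lemma}

On the lattice, let $\Gamma_r=[-r,r]^d\cap\Z^d$. Let $m_r^0(h)$ and $m_r^+(h)$ be the mean spin at the origin in $\Gamma_r$ with uniform field $h$, under free and plus boundary conditions. Let $\P^+$ be the model on $\Lambda_n$ with plus boundary condition, which is a background field. We use these published results.
\begin{enumerate}
\item[(L1)] For $h>0$, $m_r^0(h)\uparrow m(h)$ and $m_r^+(h)\downarrow m(h)$ (Friedli and Velenik, 2017, Chapter~3).
\item[(L2)] For $\beta\ne\beta_c$, $\chi<\infty$ (Aizenman et al., 1987; Duminil-Copin et al., 2020, Theorem~1.1 and the discussion following it).
\item[(L3)] For $d=2$ and $\beta=\beta_c$, $m_r^+(0)\le C(1+r)^{-1/8}$ and $G(x)\le C\|x\|_\infty^{-1/4}$ (Duminil-Copin et al., 2011).
\item[(L4)] For $d\ge3$ and $\beta=\beta_c$, $G(y)\le G(x)$ if $\|y\|_\infty\ge d\|x\|_\infty$ (Messager and Miracle-Sol\'e, 1977). Also $\chi_{r'}/r'^2\le C\chi_r/r^2$ for $1\le r\le r'$. This is the sliding-scale infrared bound of Aizenman and Duminil-Copin (2021, Theorem~5.6).
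\item[(L5)] For $d\ge5$ and $\beta=\beta_c$, $G(x)\asymp(1+\|x\|_\infty)^{2-d}$ (Duminil-Copin and Panis, 2024) and $m(h)\le Ch^{1/3}$ (Aizenman and Fern\'andez, 1986).
\end{enumerate}
By (L4), $G(y)\le C\chi_{r'}/r'^d$ for $r'=\|y\|_\infty\ge1$. Therefore
\begin{equation}\label{G}
G(y)\le C\chi_r\,r^{-2}\|y\|_\infty^{2-d}\qquad(d\ge3,\ \|y\|_\infty\ge r\ge1).
\end{equation}

\begin{lemma}\label{div}
We have $I_\beta(A)\ge ca^2$, and if $\beta\ne\beta_c$ then $I_\beta(A)/A^2\to\chi/2$ as $A\downarrow0$. The following hold for $\P$ and $\P^+$, uniformly over cubes $S\subset\Lambda_n$ of side $\ell\to\infty$.
\begin{enumerate}
\item[(a)] $\sup_A|D_S(A)/s-I_\beta(A)|\to0$.
\item[(b)] If $\beta\ne\beta_c$, then $D_S(A)\ge(1-o(1))sI_\beta(A)$ uniformly in $A$. If $\beta<\beta_c$, or if $\beta>\beta_c$ and the model is $\P^+$, then also $D_S(A)\le(1+o(1))sI_\beta(A)$.
\item[(c)] If $d=2$ and $\beta=\beta_c$, then $|D_S(A)-sI_\beta(A)|\le CAs^{15/16}$.
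\end{enumerate}
\end{lemma}

\begin{lemma}\label{plus}
For $\beta>\beta_c$ there is a cube $\Lambda'\subset\Lambda_n$ with $|\Lambda'|\ge cn$ such that $\P_0(E)\ge\frac12\P_0^+(E)-o(1)$, uniformly over events determined by the spins in $\Lambda'$.
\end{lemma}

\begin{lemma}\label{grow}
Let $d\ge3$, $\beta=\beta_c$ and $K=a^2s\chi_\ell$. Uniformly over $S\in\C_n$:
\begin{enumerate}
\item[(a)] $D_S\le K\le CD_S(1+D_S)^{2/(d-2)}$;
\item[(b)] if $d\ge5$, there are $h_0,\ell_0>0$ with $\psi_S''(h)\asymp s\min(\ell^2,h^{-2/3})$ for $0<h\le h_0$ and $\ell\ge\ell_0$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{mf}}

(a) Decrease $A$ so that $A\to0$ while the hypothesis still holds. By Lemma~\ref{basic}(a), FKG and \eqref{xt},
\[
D_S\ge\tfrac12A^2\sum_{i\in S}\Var_{A,S}(X_i)\ge\tfrac12A^2s(1-t^2-o(1)).
\]
Apply Theorem~\ref{upper} with $\mathcal N_n=\C_n$.

(b) We have $s\le n/|\C_n'|=o(n)$. Under $\P^*$, Lemmas~\ref{basic}(a) and~\ref{phase} give $D_S\le(1-c)\log|\C_n'|$. Since $a^2s\le C\log|\C_n'|$, Lemma~\ref{count} gives $\Delta_\eta=O(\log^2|\C_n'|)$. So \eqref{cond} holds for $\P^*$, and Theorem~\ref{lower} applies. \qed

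\subsection{Proof of Theorem~\ref{mfc}}

Let $\Sigma=\Cov_0(X)$, $M=\sum_iX_i$ and $\sigma^2=\Var_0(M)$. We first show that
\begin{equation}\label{sig}
\sigma^2\le Cn\kappa .
\end{equation}
Fisher (1967) bounds $\Sigma_{ij}$ by the sum of $\tanh(1/d_n)^{|\omega|}$ over self-avoiding paths $\omega$ from $i$ to $j$. Each row sum of $\Sigma$ is thus at most $1+\sum_{k\ge1}d_n(d_n-1)^{k-1}d_n^{-k}=1+d_n$. Next, in a uniform field $h$, Lemma~\ref{loc} shows that the largest mean spin $x$ satisfies $x\le\tanh(h+x)$, so $x\le(3h)^{1/3}$. With $h=1/\sigma$, \eqref{LY} gives $2\sigma/3\le n(3/\sigma)^{1/3}$. Hence $\sigma^2\le Cn^{3/2}$, and \eqref{sig} follows.

For $j\ge1$ we have $Q^j=H^j+n^{-1}\one\one^\top$. Choose $k\asymp\log n$ with $\lambda_n^k\le1/n$, so that $Q^k\le2n^{-1}\one\one^\top$. Differentiating Lemma~\ref{loc} at $\mu=0$ gives $\Sigma\le I+Q\Sigma$, and by symmetry $\Sigma\le I+\Sigma Q$. Iterating each $k$ times,
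\begin{equation}\label{Sig}
\Sigma\le\sum_{j<2k}Q^j+Q^k\Sigma Q^k\le R+\gamma\one\one^\top,\qquad R=\sum_{j<2k}H^j,\quad\gamma=\frac{C(\kappa+\log n)}n .
\end{equation}
Note that $\|R\|\le C$.

(b) The hypotheses give $a^2s^2\gamma\to0$. Hence $D_S\le Ca^2s+o(1)\le\frac12\log|\C_n'|$ if $c$ is small, and $\Delta_\eta=O(\log^2n)$ by Lemma~\ref{count}. Apply Theorem~\ref{lower}(I).

(a) The first case follows from \eqref{fe} and Theorem~\ref{upper}. In the second, decrease $A$ so that $A\to0$ and still $As\gg\sqrt{n/\kappa}$. We test with large values of $M$, so by FKG it suffices to consider $\mu=A\one_S$.

Let $x=\E_\mu X$, $\bar x=\E_\mu M/n$ and $y=Qx$. Iterating $x\le A\one_S+Qx$ gives
\[
x\le z+2\bar x\one,\qquad z=A\sum_{j<k}Q^j\one_S,\qquad\|z\|_2\le CA\sqrt s+\frac{Aks}{\sqrt n}\le CA\sqrt s .
\]
Since $0\le y_i\le\min\{1,(Qz)_i+2\bar x\}$, we get $\sum y_i^3\le CA^2s+Cn\bar x^3$. By GHS and \eqref{Sig}, $\Var_\mu(Y_i)\le C/d_n+\gamma\le C/\kappa$.

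Now $\sum Y_i=\sum X_i$, $\E_\mu X_i=\E_\mu\tanh(Y_i+\mu_i)$ and $|Y_i|\le1$. So Lemma~\ref{loc} yields
\[
cAs\le\sum_{i\in S}\E_\mu[\tanh(Y_i+A)-\tanh Y_i]=\sum_i\E_\mu(Y_i-\tanh Y_i)\le C\Big(\frac{n\bar x}\kappa+A^2s+n\bar x^3\Big).
\]
The term $A^2s$ is $o(As)$. Write $\E_\mu M=\rho\sqrt{n\kappa}$. As $\kappa^2\le n$, the display gives $As\le C(\rho+\rho^3)\sqrt{n/\kappa}$. Thus $\rho\to\infty$ uniformly in $S$. By GHS and \eqref{sig}, $M$ has variance at most $Cn\kappa$ under both hypotheses. Chebyshev's inequality finishes the proof. \qed

\subsection{Proof of Theorem~\ref{lat}}

Suppose first that $sI_\beta(A)\to\infty$, and, if $\beta=\beta_c$ and $d\ge3$, that $A\ge c$. Then $\ell\to\infty$, and we claim that uniformly in $S$,
\begin{equation}\label{DI}
D_S\ge(1-o(1))sI_\beta(A),\qquad D_S^*\le(1+o(1))sI_\beta(A).
\end{equation}
Here $\P^*=\P$ for $\beta\le\beta_c$, and $\P^*=\P^+$ for $\beta>\beta_c$. The claim is Lemma~\ref{div}(b) if $\beta\ne\beta_c$, and follows from Lemma~\ref{div}(a) if $A\ge c$. In the planar critical case $I_\beta(A)\ge ca^{16/15}$, so for $A\le1$ the error in Lemma~\ref{div}(c) is $O((sI_\beta(A))^{15/16})$.

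(a) The suppositions above hold automatically. Fix $\delta>0$ and put $w=\lceil\delta\ell\rceil$. Let $\mathcal N_n$ consist of the cubes in $\Lambda_n$ of side $\ell-w+1$ whose lowest corner lies in $w\Z^d$. Every $S\in\C_n$ contains one, and $|\mathcal N_n|\le C_\delta N$. By \eqref{DI} for these cubes, $D_T\ge(1-o(1))(1-\delta)^dsI_\beta(A)$. Take $\delta$ small and apply Theorem~\ref{upper}.

(b) Pass to subsequences. If $s$ is bounded, then $D_S^*\le s^2$ is bounded. If $s\to\infty$, increase $A$, preserving the hypothesis, so that the suppositions above hold. In either case $D_S^*\le(1-c)\log N$.

Let $\C_n'$ be a grid of at least $cN$ disjoint cubes, placed inside $\Lambda'$ if $\beta>\beta_c$. By Theorem~\ref{lower} and Lemma~\ref{plus}, it remains to show that $\Delta_\eta$, computed under $\P^*$, is at most a power of $\log N$.

If $\beta\ne\beta_c$, the row sums of $\Cov_0^*(X)$ are at most $\chi$, by Griffiths for $\beta<\beta_c$ and by GHS for $\beta>\beta_c$. Also $a^2s\le C\log N$, so Lemma~\ref{count} applies. If $\beta=\beta_c$, consider two cubes whose corners are at $\ell^\infty$ distance $u\ell$ with $u\ge2$. For $d=2$, (L3) gives
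\[
a^2\Cov_0(M_S,M_{S'})\le C(sa^{16/15})^{15/8}u^{-1/4}\le C(\log N)^{15/8}u^{-1/4}.
\]
For $d\ge3$ we have $s=O(\log N)$, and \eqref{G} gives the bound $C(\log N)^2/u$. In both cases $u$ is at most a power of $\log N$ for close cubes. \qed

\subsection{Proof of Theorem~\ref{crit}}

(a) Let $D_{\min}=\min_SD_S$. By Lemma~\ref{grow}(a), for every $p>0$,
\begin{equation}\label{KD}
(1+K)^p\le C_{p,\eps}\,e^{\eps D_{\min}/2}.
\end{equation}

For the lower bound take $\C_n'=\C_n$. If the corners of $S,S'$ are at distance $u\ell$ with $u\ge2$, then \eqref{G} gives $a^2\Cov_0(M_S,M_{S'})\le CKu^{2-d}$. Thus $\Delta_\eta\le C_\eta s(1+K)^{d/(d-2)}$. By \eqref{KD},
\[
\Delta_\eta^{-1}\sum_Se^{-(1+\eps/2)D_S}\ge c_{\eta,\eps}W_n(1+\eps,A)\to\infty ,
\]
and Theorem~\ref{lower}(I) applies.

For the upper bound put $w=\lceil\ell/(4+4K)\rceil$. Split the range of each coordinate of the lowest corner into intervals of between $w$ and $2w-1$ integers. This partitions $\C_n$ into groups of at least $cs(1+K)^{-d}$ cubes each. Let $\mathcal N_n$ consist of the intersections of the groups.

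If $S$ belongs to a group with intersection $T$, then $|S\setminus T|\le ds/(1+K)$. Lemma~\ref{basic}(c) then gives $D_S-D_T\le2a^2|S\setminus T|\chi_\ell\le2d$. Averaging over each group and using \eqref{KD},
\[
\sum_{T\in\mathcal N_n}e^{-(1-\eps/2)D_T}\le\frac{C(1+K)^d}s\sum_Se^{-(1-\eps/2)D_S}\le C_\eps W_n(1-\eps,A)\to0 .
\]
Now apply Theorem~\ref{upper}.

(b) By Lemma~\ref{grow}(a), the two conditions imply $D_S\ge2\log N$ and $D_S\le(1-\eps)\log N$ respectively, for all $S$. Since $|\C_n|/s=(1+o(1))N$, part (a) applies.

(c) By Lemma~\ref{grow}(b) and \eqref{Dint}, for $A\le h_0$,
\[
D_S(A)\asymp AD_S'(A)\asymp s\min(\ell^2A^2,A^{4/3}).
\]
The function $W_n(1,\cdot)$ is continuous and strictly decreasing. It starts at $(1+o(1))N$ and is $o(1)$ at $h_0$. So $A^*$ exists, and $\log(|\C_n|/s)$ lies between the least and the greatest $D_S(A^*)$. Hence $D_S(A^*)\asymp\log N$ for all $S$. This gives the order of $A^*$, and in particular $A^*\to0$.

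Since $AD_S'\ge cD_S$, there is $\eps'>0$ with $(1-\eps')D_S((1+\eps)A^*)\ge(1+\eps')D_S(A^*)$ for all $S$. So $W_n(1-\eps',(1+\eps)A^*)\le N^{-c\eps'}$. In the same way $W_n(1+\eps',(1-\eps)A^*)\ge N^{c\eps'}$. Apply (a). \qed

\section{Proofs of auxiliary lemmas}

\subsection{Proof of Lemma~\ref{loc}}

Use the Edwards--Sokal coupling with a ghost vertex for the field. Given the clusters, $Y_i=g+Z$, where $g\ge0$ is the contribution of the ghost cluster and $Z$ is symmetric. For $b\ge0$,
\[
\tanh(b+z)+\tanh(b-z)=\frac{2\sinh2b}{\cosh2b+\cosh2z}\le2\tanh b .
\]
So $\E_\mu X_i=\E_\mu\tanh(\mu_i+\beta Y_i)\le\E\tanh(\mu_i+\beta g)$. Jensen's inequality and $\E g=y_i$ give the first claim.

The function $f(y)=y^3/3-y+\tanh y$ is odd and increasing, so $f(g+z)+f(g-z)\ge0$. Thus $\E_\mu(Y_i-\tanh Y_i)\le\E_\mu Y_i^3/3$. By GHS, $\E_\mu Y_i^3\le3y_i\Var_\mu(Y_i)+y_i^3$. \qed

\subsection{Proof of Lemma~\ref{phase}}

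For real $z$, let $\rho_z(x)\propto\exp(\frac\beta2x^\top Hx+\beta z\one^\top x)$. Write $e^{nF_n(z)}$ for its normalizing constant and $\Sigma_z$ for its covariance matrix.

\emph{Step 1: $\Sigma_z$ is nearly diagonal.} We use the decomposition of Bauerschmidt and Bodineau (2019). The matrix $J=\beta(H+2\lambda_nI)$ has spectrum in $[\beta\lambda_n,3\beta\lambda_n]$. Given $X\sim\rho_z$, draw $\varphi\sim N(JX,J)$. Given $\varphi$, the spins are independent with means $\tanh(\varphi_i+\beta z)$. The negative log density of $\varphi$ has Hessian at least $(3\beta\lambda_n)^{-1}-1$ as a quadratic form. By the inequality of Brascamp and Lieb (1976), the covariance matrix of $\E(X\mid\varphi)$ has norm $O(\lambda_n)$. Hence, uniformly in $z$,
\begin{equation}\label{diag}
\|\Sigma_z-\mathrm{diag}(\Sigma_z)\|\le C\lambda_n .
\end{equation}

\emph{Step 2: the mixing variable.} A Gaussian integral shows that the model in a uniform field $h$ is a mixture of the $\rho_z$. The mixing density is proportional to $e^{-nU_n(z)+nhz}$, where $U_n(z)=\beta z^2/2-F_n(z)$ is even.

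We have $|F_n(z)-\log(2\cosh\beta z)|\le\beta\lambda_n/2$. By convexity, the average mean spin $F_n'(z)/\beta$ tends to $\tanh\beta z$ locally uniformly. So \eqref{diag} and Cauchy--Schwarz give $F_n''(z)\le\beta^2\sech^2(\beta z)+o(1)$, locally uniformly. As $\beta(1-t^2)<1$, we get $U_n''\ge c$ on $\mathcal J=[t-\delta,t+\delta]$ for small $\delta$.

The uniform limit of $U_n$ grows quadratically and is minimized exactly at $\pm t$. Hence, for $h\in\{0,h_n\}$, the mass outside $\mathcal J\cup(-\mathcal J)$ is exponentially small. For $h=h_n$, the mass outside $\mathcal J$ is $O(e^{-cn^{1/4}})$.

Conditioned on $\mathcal J$, the variable $z$ has variance at most $C/n$ for every $h$, by Brascamp--Lieb. The conditioned laws for $h=h_n$ and $h=0$ therefore have divergence at most $C(nh_n)^2/n\to0$. For $\beta>1$ and $h=0$, the interval $\mathcal J$ has mass $\frac12-o(1)$. This proves the last assertion of the lemma.

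\emph{Step 3: covariances.} Let $u\in\mathbb R^n$. By \eqref{diag}, the $z$-derivative of the $\rho_z$-mean of $u^\top X$ satisfies
\[
|\beta u^\top\Sigma_z\one|\le C\big(\|u\|_1+\lambda_n\sqrt n\,\|u\|_2\big).
\]
Condition on $z$ and use Step 2. This gives
\begin{equation}\label{varu}
\Var_0^*(u^\top X)\le\sum_iu_i^2\Var_0^*(X_i)+\frac{C\|u\|_1^2}n+o(1)\|u\|_2^2 .
\end{equation}
So $\|\Cov_0^*(X)\|\le C$, and the case $\beta<1$ is complete.

\emph{Step 4: mean spins for $\beta>1$.} Let $x=\E_0^*X$. By \eqref{varu}, it suffices to prove $\min_ix_i\ge t-o(1)$. Fix $\eps\in(0,t)$ and put $w_i=(t-\eps-x_i)_+$. By Step 2, the average of the $x_i$ tends to $t$. Together with \eqref{xt}, this shows that the average of the $w_i$ tends to $0$.

The rows of $Q$ have $\ell^2$ norm at most $\lambda_n+n^{-1/2}$, so $\Var_0^*(Y_i)\to0$ uniformly in $i$. Hence, uniformly in $i$,
\[
x_i=\tanh(\beta(Qx)_i)+o(1)\ge\tanh(\beta(t-\eps))-\beta|(Hw)_i|-o(1).
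\]
Since $\tanh(\beta(t-\eps))>t-\eps$, we get $w_i\le\beta|(Hw)_i|$ for all $i$ when $n$ is large. Then $\|w\|_2\le\beta\lambda_n\|w\|_2$, so $w=0$. \qed

\subsection{Proof of Lemma~\ref{div}}

For $i\in S$, let $r(i)$ be the largest $r$ with $i+\Gamma_r\subset S$. By Griffiths and FKG, both $\E_{h,S}X_i$ and $m(h)$ lie between $m^0_{r(i)}(h)$ and $m^+_{r(i)}(h)$. Put $e_\ell(h)=s^{-1}\sum_{i\in S}(m^+_{r(i)}-m^0_{r(i)})(h)$. Then $|\psi_S'(h)/s-m(h)|\le e_\ell(h)$, and by \eqref{Dint},
\begin{equation}\label{err}
|D_S(A)/s-I_\beta(A)|\le Ae_\ell(A)+\int_0^Ae_\ell(h)\,dh .
\end{equation}

(a) We have $e_\ell(h)\le1-\tanh h$. By (L1) and Dini's theorem, $e_\ell\to0$ uniformly on compact subsets of $(0,\infty)$. So the right side of \eqref{err} tends to $0$ uniformly in $A$.

(c) Switch on the plus boundary field gradually. By GHS, the resulting increase of the mean spin is largest when $h=0$, that is, $m_r^+(h)-m_r^0(h)\le m_r^+(0)$. (Camia et al., 2014, use GHS in a related way.) By (L3), $e_\ell\le C\ell^{-1/8}=Cs^{-1/16}$. Now use \eqref{err}.

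(b) Let $\xi_r(h)$ be the derivative of $m_r^+(h)$, which is a sum of covariances. By GHS it decreases in $h$ and increases in $r$, and $\xi_r(0)\uparrow\chi$. Integrating and using (L1), for every $r$ and $A\le\delta$,
\begin{equation}\label{Ib}
\xi_r(\delta)\le2I_\beta(A)/A^2\le\chi .
\end{equation}
Taking $r=0$ gives $I_\beta(A)\ge I_\beta(a)\ge ca^2$ for every $\beta$. Letting $\delta\to0$ and then $r\to\infty$ gives the limit of $I_\beta(A)/A^2$.

If $r(i)>r$, send the fields outside $i+\Gamma_r$ to $+\infty$. GHS gives $\Cov_{h,S}(X_i,M_S)\ge\xi_r(h)$. So for fixed $r$ and all $A\le\delta$,
\[
D_S(A)\ge\tfrac12A^2s\,\xi_r(\delta)(1-o(1)).
\]
In the cases where an upper bound is claimed, $\Var_0(M_S)\le\chi s$, so $D_S(A)\le\frac12A^2\chi s$. By (L2), $\xi_r(\delta)/\chi$ can be made arbitrarily close to $1$. With \eqref{Ib}, this handles $A\le\delta$. Part (a) handles $A\ge\delta$. \qed

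\subsection{Proof of Lemma~\ref{plus}}

Centre $\Lambda_n$ at the origin, and take the largest $k$ with $\Gamma_{8k+1}\subset\Lambda_n$. Put $\Lambda'=\Gamma_k$. We claim that the free and wired random-cluster measures on $\Lambda_n$ can be coupled so that, with probability $1-o(1)$:
\begin{enumerate}
\item[(i)] the two configurations agree in $\Gamma_{2k}$;
\item[(ii)] all sites of $\Gamma_k$ connected to $\partial\Gamma_{2k}$ are connected to each other inside $\Gamma_{2k}$.
\end{enumerate}

Let $d\ge3$ and use the monotone coupling. By Duminil-Copin et al.\ (2020, Proposition~1.5), the free and wired marginals in $\Gamma_{8k}$ of an edge of $\Gamma_{2k}$ differ by at most $\exp(-c(\log k)^{1+c})$. Comparison of boundary conditions and a union bound give (i).

By Pisztora (1996) and Bodineau (2005), as stated in Section~3.1 of the same paper, the following has probability at least $1-e^{-ck}$ under any boundary condition on $x+\Gamma_{2k}$. The block $x+\Gamma_k$ contains a cluster that touches all its faces and contains every open path of diameter at least $k$ in the block. With probability $1-o(1)$ this holds for all $x\in\Gamma_k$ at once. The clusters for neighbouring $x$ then intersect. A site $x$ connected to $\partial\Gamma_{2k}$ lies in the cluster of its own block. This gives (ii).

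For $d=2$ the dual model is subcritical, and $m_r^+(0)$ decays exponentially at the dual temperature (Duminil-Copin and Tassion, 2016). So with probability $1-o(1)$ the free configuration has open circuits around both annuli $\Gamma_{8k}\setminus\Gamma_{2k}$ and $\Gamma_{2k}\setminus\Gamma_k$. The usual monotone coupling, explored from the outside, agrees inside the outermost circuit. This gives (i) and (ii).

On (i) and (ii), the two configurations induce the same partition of $\Lambda'$, and at most one class is connected to the wired boundary. In the Edwards--Sokal coupling, give every other class the same uniform sign in both models. The exceptional class has sign $+$ under $\P_0^+$ and an independent uniform sign under $\P_0$. Given the bonds and the $\P_0^+$ spins, the two spin configurations thus agree on $\Lambda'$ with probability at least $\frac12$. \qed

\subsection{Proof of Lemma~\ref{grow}}

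\emph{Step 1: the effect of the free boundary.} Write $G_V$ for the two-point function in a box $V$ with free boundary. We show that if $x,y\in\Lambda_n$ and $\rho:=\mathrm{dist}(x,\Lambda_n^c)\ge r\ge1$, then
\begin{equation}\label{fv}
G(x-y)-G_{\Lambda_n}(x,y)\le C\chi_r\,r^{-2}\rho^{2-d}.
\end{equation}
For $d>4$, Camia et al.\ (2021) obtained a comparison of this type, also by reflection.

Given a box $V\ni x,y$, let $\Pi$ be the layer of outside sites adjacent to one face. Let $V'$ be the union of $V$, $\Pi$ and the mirror image of $V$ in $\Pi$, and let $\bar y$ be the image of $y$. Given the spins on $\Pi$, the two halves are independent copies of an Ising model on $V$, with a field of varying sign. Ding et al.\ (2023) proved that in a ferromagnet with an arbitrary field, the covariance of two spins is at most its zero field value. Therefore
\[
G_{V'}(x,y)-G_{V'}(x,\bar y)=\E\Cov(X_x,X_y\mid X_\Pi)\le G_V(x,y).
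\]
So $G_{V'}(x,y)-G_V(x,y)\le G(x-\bar y)$, where $\bar y\notin V$.

Start from $V=\Lambda_n$ and repeat, cycling through the $2d$ faces. The distance from $x$ to the complement at least doubles in each cycle. Summing \eqref{G} over the steps proves \eqref{fv}.

Let $T$ be a cube of side $r$. By (L4), $\sum_{x,y\in T}G(x-y)\ge cr^d\chi_r$. If $T$ is at distance at least $C_0r$ from $\Lambda_n^c$, then \eqref{fv} lowers this sum by at most $CC_0^{2-d}r^d\chi_r$. Take $C_0$ large and use the middle half of $S$. We conclude that there is $c_0>0$ such that, for $1\le r\le c_0\ell$, every $S\in\C_n$ contains $k\ge c(\ell/r)^d$ disjoint cubes $T$ of side $r$ with
\begin{equation}\label{sub}
\Var_0(M_T)\ge cr^d\chi_r\ge c(r/\ell)^{d+2}v,\qquad v:=s\chi_\ell .
\end{equation}

\emph{Step 2: part (a).} Since $\Var_0(M_S)\le v$, Lemma~\ref{basic}(a) gives $D_S\le K$. By GHS, $\psi_S'(h)\le hv$. So \eqref{Dint} gives
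\[
D_S\ge D_S(a)\ge\int_0^{\psi_S'(a)/v}(\psi_S'(a)-hv)\,dh=\frac{\psi_S'(a)^2}{2v}.
\]
Let $\tau=c_1(1+D_S)^{-1/(d-2)}$, where $c_1\le c_0$ is small, and put $r=\lfloor\tau\ell\rfloor$.

Suppose $r\ge1$. The nonnegative numbers $\E_{a,S}M_T$ sum to at most $\psi_S'(a)\le\sqrt{2vD_S}$. So at least half of the $k$ cubes satisfy
\[
(\E_{a,S}M_T)^2\le8vD_S/k^2\le Cc_1^{d-2}(r/\ell)^{d+2}v .
\]
By Griffiths, $\E_{a,S}M_T^2\ge\Var_0(M_T)$. If $c_1$ is small, \eqref{sub} shows that these cubes have $\Var_{a,S}(M_T)\ge c(r/\ell)^{d+2}v$. Covariances are nonnegative, so summing gives $\psi_S''(a)\ge c\tau^2v$.

If $r=0$, then $\ell^{-1}>\tau$. The same bound follows from \eqref{fe} and $\chi_\ell\le C\ell^2$.

In both cases $D_S\ge\frac12a^2\psi_S''(a)\ge c\tau^2K$, which proves (a).

\emph{Step 3: part (b).} Put $g(h)=s\min(\ell^2h,h^{1/3})$. By (L5), $\psi_S'(h)\le\min\{hv,sm(h)\}\le Cg(h)$.

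For the reverse bound, take $r=\lfloor\min(c_0\ell,c_2h^{-1/3})\rfloor$ with $c_2$ small. This is at least $1$ for small $h$ and large $\ell$. The tree diagram bound of Aizenman (1982) and (L5) show that the fourth cumulant of $M_T$ satisfies
\[
|\kappa_4|\le2\sum_{y\in\Z^d}\Big(\sum_{x\in T}G(x-y)\Big)^4\le C\sum_{y\in\Z^d}\frac{r^{4d}}{(r+\mathrm{dist}(y,T))^{4d-8}}\le Cr^{d+8}.
\]
By \eqref{LY} and \eqref{sub}, $\psi_T'(h)\ge chr^{d+2}-Ch^3r^{d+8}\ge chr^{d+2}$ if $c_2$ is small. By Griffiths, $\psi_S'(h)\ge\sum_T\psi_T'(h)\ge cshr^2\ge cg(h)$.

Finally, $\psi_S'$ is concave and vanishes at $0$, so $\psi_S''(h)\le\psi_S'(h)/h\le Cg(h)/h$. Also $g(bh)\ge b^{1/3}g(h)$ for $b\ge1$. For a large constant $b$ and small $h$, concavity gives
\[
\psi_S''(h)\ge\frac{\psi_S'(bh)-\psi_S'(h)}{bh}\ge\frac{(cb^{1/3}-C)g(h)}{bh}\ge\frac{c\,g(h)}h .\qquad\qed
\]

\section*{References}
\begingroup\small\parindent=0pt\parskip=2pt

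Addario-Berry, L., Broutin, N., Devroye, L. and Lugosi, G. (2010). On combinatorial testing problems. \emph{Ann. Statist.} 38.

Aizenman, M. (1982). Geometric analysis of $\varphi^4$ fields and Ising models. \emph{Comm. Math. Phys.} 86.

Aizenman, M., Barsky, D. and Fern\'andez, R. (1987). The phase transition in a general class of Ising-type models is sharp. \emph{J. Stat. Phys.} 47.

Aizenman, M. and Duminil-Copin, H. (2021). Marginal triviality of the scaling limits of critical 4D Ising and $\phi^4_4$ models. \emph{Ann. of Math.} 194.

Aizenman, M. and Fern\'andez, R. (1986). On the critical behavior of the magnetization in high-dimensional Ising models. \emph{J. Stat. Phys.} 44.

Arias-Castro, E., Cand\`es, E. and Durand, A. (2011). Detection of an anomalous cluster in a network. \emph{Ann. Statist.} 39.

Bauerschmidt, R. and Bodineau, T. (2019). A very simple proof of the LSI for high temperature spin systems. \emph{J. Funct. Anal.} 276.

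Bhattacharya, S., Mukherjee, R. and Ray, G. (2021). Sharp signal detection under ferromagnetic Ising models. arXiv:2110.02949.

Bodineau, T. (2005). Slab percolation for the Ising model. \emph{Probab. Theory Related Fields} 132.

Brascamp, H. and Lieb, E. (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{J. Funct. Anal.} 22.

Butucea, C. and Ingster, Y. (2013). Detection of a sparse submatrix of a high-dimensional noisy matrix. \emph{Bernoulli} 19.

Camia, F., Garban, C. and Newman, C. (2014). The Ising magnetization exponent on $\Z^2$ is $1/15$. \emph{Probab. Theory Related Fields} 160.

Camia, F., Jiang, J. and Newman, C. (2020). FK--Ising coupling applied to near-critical planar models. \emph{Stochastic Process. Appl.} 130; arXiv:1709.00582.

Camia, F., Jiang, J. and Newman, C. (2021). The effect of free boundary conditions on the Ising model in high dimensions. \emph{Probab. Theory Related Fields} 181; arXiv:2011.02814.

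Cook, N., Goldstein, L. and Johnson, T. (2018). Size biased couplings and the spectral gap for random regular graphs. \emph{Ann. Probab.} 46.

Deb, N., Mukherjee, R., Mukherjee, S. and Yuan, M. (2024). Detecting structured signals in Ising models. \emph{Ann. Appl. Probab.} 34, 1--45; arXiv:2012.05784.

Ding, J., Song, J. and Sun, R. (2023). A new correlation inequality for Ising models with external fields. \emph{Probab. Theory Related Fields} 186.

Duminil-Copin, H., Goswami, S. and Raoufi, A. (2020). Exponential decay of truncated correlations for the Ising model in any dimension for all but the critical temperature. \emph{Comm. Math. Phys.} 374; arXiv:1808.00439.

Duminil-Copin, H., Hongler, C. and Nolin, P. (2011). Connection probabilities and RSW-type bounds for the two-dimensional FK Ising model. \emph{Comm. Pure Appl. Math.} 64.

Duminil-Copin, H. and Panis, R. (2024). New lower bounds for the (near) critical Ising and $\varphi^4$ models' two-point functions. arXiv:2404.05700.

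Duminil-Copin, H. and Tassion, V. (2016). A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model. \emph{Comm. Math. Phys.} 343.

Feige, U. and Ofek, E. (2005). Spectral techniques applied to sparse random graphs. \emph{Random Structures Algorithms} 27.

Fisher, M. (1967). Critical temperatures of anisotropic Ising lattices II. \emph{Phys. Rev.} 162.

Friedli, S. and Velenik, Y. (2017). \emph{Statistical Mechanics of Lattice Systems}. Cambridge University Press.

Griffiths, R., Hurst, C. and Sherman, S. (1970). Concavity of magnetization of an Ising ferromagnet in a positive external field. \emph{J. Math. Phys.} 11.

Messager, A. and Miracle-Sol\'e, S. (1977). Correlation functions and boundary conditions in the Ising ferromagnet. \emph{J. Stat. Phys.} 17.

Mukherjee, R., Mukherjee, S. and Yuan, M. (2018). Global testing against sparse alternatives under Ising models. \emph{Ann. Statist.} 46.

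Newman, C. (1975). Inequalities for Ising models and field theories which obey the Lee--Yang theorem. \emph{Comm. Math. Phys.} 41.

Pisztora, A. (1996). Surface order large deviations for Ising, Potts and percolation models. \emph{Probab. Theory Related Fields} 104.

Simon, B. (1980). Correlation inequalities and the decay of correlations in ferromagnets. \emph{Comm. Math. Phys.} 77.

Thompson, C. (1971). Upper bounds for Ising model correlation functions. \emph{Comm. Math. Phys.} 24.

Tikhomirov, K. and Youssef, P. (2019). The spectral gap of dense random regular graphs. \emph{Ann. Probab.} 47.

\endgroup
\end{document}
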